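\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\F{\mathcal F}
\def\ue{u_\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1 --}}

\begin{document}

\title{\bf The rate of vanishing viscosity for multi-domains Hamilton-Jacobi equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error of the vanishing viscosity method for coercive Hamilton-Jacobi equations whose Hamiltonian is discontinuous along a stratification, the strata being of codimension at most $m$. For Bellman equations, the error is bounded by a power of the viscosity $\e$, whatever $m$ is. Without convexity, we show that no such estimate holds when the interfaces meet: with finitely many Lipschitz continuous Hamiltonians on sectors of the plane, the error can be larger than a multiple of $|\log\e|^{-2}$. We then determine the true order in the class of Hamiltonians with conical singularities. For every $m\geq2$, it is $|\log\e|^{-1/m}$, up to powers of $\log|\log\e|$.
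\end{abstract}

\noindent{\bf Key-words}: Discontinuous Hamiltonians, stratified domains, Bellman and Isaacs equations, vanishing viscosity, error estimates.\\
{\bf AMS Class. No}: 35F21, 49L25, 35B25.

\section{Introduction}

This paper is concerned with the speed at which the solutions of
\begin{equation}\label{VV}
\ue-\e\Delta\ue+H(x,D\ue)=0\quad\hbox{in }\R^N
\end{equation}
converge as $\e\to0$, when $H$ is coercive in the gradient but discontinuous in $x$. In the model case, $\R^N$ is divided into polyhedral or curved domains $\Omega_i$ and, in $\Omega_i$, $H$ is the Hamiltonian of a control problem or of a differential game,
$$H_i(x,p)=\inf_\beta\sup_\alpha\big\{-b_i(x,\alpha,\beta)\cdot p-l_i(x,\alpha,\beta)\big\}.$$
The interfaces may meet along edges and at corners, and we denote by $m$ the largest codimension which occurs. We also allow conical singularities, such as a Lipschitz dependence on $x/|x|$.

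For two half-spaces and convex Hamiltonians, Barles, Briani and Chasseigne \cite{BBC} showed that the first-order problem has in general several solutions, lying between two value functions $\mathbf U^-$ and $\mathbf U^+$, and they raised the problem of the behavior of approximations. In their setting, $\ue$ is now known to converge to $\mathbf U^+$ \cite{IN,BBCI}. Since the first-order equation alone does not single out a solution, it is the approximation which defines it, and one needs to know how small $\e$ has to be. When there is no discontinuity, the error is $O(\sqrt\e)$, with or without convexity \cite{CL}. This leads to three questions.
\begin{itemize}
\item[1)] Is there an error estimate for discontinuities of arbitrary codimension?
\item[2)] Is the error still bounded by a power of $\e$?
\item[3)] If it is not, what is its order?
\end{itemize}

The answer to Question 1) is yes, and convexity is not needed. We estimate the distance between any two solutions of \eqref{VV}, and deduce that their limit $u$ satisfies
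\begin{equation}\label{intro-up}
\|\ue-u\|_\infty\leq C\Big(\frac{\log|\log\e|}{|\log\e|}\Big)^{1/m}.
\end{equation}

Question 2) separates control problems from games. If $H$ is convex in $p$, then $\|\ue-u\|_\infty\le C\e^\gamma$ for some $\gamma>0$, in every codimension. If it is not, a single corner is enough to destroy all algebraic estimates: we construct a multi-domains problem in the plane for which $\|\ue-u\|_\infty\geq c|\log\e|^{-2}$.

As for Question 3), the exponent $1/m$ in \eqref{intro-up} is the right one. For each $m\geq2$, we construct a Hamiltonian with one conical singularity such that, for all small $\e$,
\begin{equation}\label{intro-low}
\|\ue-u\|_\infty\geq c\,\big(|\log\e|\,(\log|\log\e|)^2\big)^{-1/m}.
\end{equation}

The logarithm has a simple origin. Near a stratum, the Hamiltonian is almost invariant under dilations, and a dilation changes the viscosity. Suppose that a subsolution lies below a strict supersolution having a different viscosity. We dilate one of them, keeping the order, until the viscosities agree and the classical maximum principle applies. Each small dilation is paid for by shrinking the ball on which the order is known. A packing argument on the contact points shows that, if the two inequalities differ by $\delta$, about $\delta^{-m}$ dyadic scales are enough, however far apart the viscosities are. The examples show that this many scales can be needed. They rely on supersolutions with a crease which winds slowly into the singularity.

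Let us now situate these results. For continuous Hamiltonians, the rate $\sqrt\e$ is optimal in general \cite{QSTY}, and improves under uniform convexity \cite{CD}. In codimension one, flux-limited solutions were introduced by Imbert and Monneau \cite{IM}, and Lions and Souganidis \cite{LS} proved the convergence of \eqref{VV} without convexity; see also \cite{FIM}. The closest quantitative results concern one-dimensional junctions and are algebraic: they are due to Morfe \cite{Mo} and, for finite differences, to Guerand and Koumaiha \cite{GK}. Control problems with discontinuities of any codimension were studied by Bressan and Hong \cite{BH} and by Barles and Chasseigne \cite{BC}, who point out that the argument of \cite{LS} is tied to codimension one. We know of no published error estimate for \eqref{VV} which covers general discontinuities of codimension $m\geq2$.

Several of our tools are borrowed. The induction on the strata follows \cite{BC}, and the removal of the tangential variables is a quantitative form of the argument of \cite{LS}. Moving a subsolution by a symmetry of the equation is the sliding method of Berestycki and Nirenberg \cite{BN}. In the convex case, we imitate the fact that a minimum of subsolutions is a subsolution (Barron and Jensen \cite{BJ}). The spirals are reminiscent of those of John \cite{Jo}.

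Section~\ref{sec:pb} contains the assumptions and a gradient bound. In Section~\ref{sec:prop}, we study sub and supersolutions with different viscosities and prove the sliding lemma. The upper bounds are obtained in Section~\ref{sec:err} (Theorem~\ref{main}), and the lower bounds in Section~\ref{sec:ex} (Theorems~\ref{exA} and~\ref{exB}).

\section{A multi-domains problem}\label{sec:pb}

We begin with flat discontinuities. An \emph{arrangement} is a finite family $\F$ of affine subspaces of $\R^N$ which contains $\R^N$ and is stable under nonempty intersections. Its codimension is the largest codimension of its elements. For $z\in\R^N$, we denote by $F_z$ the smallest element of $\F$ containing $z$, and we set
$$E_z:=F_z-z,\qquad \rho(z):=\min\big(\{1\}\cup\{\dist(z,F):\ F\in\F,\ z\notin F\}\big).$$

\begin{defi}
A Borel function $G:\R^N\times\R^N\to\R$ is $\F$-conical with constant $L\geq1$ if it is $L$-Lipschitz continuous in $p$, if $|G(x,0)|\le L$ and if, for all $z,y,p\in\R^N$, $t>0$ and $\tau\in E_z$,
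\begin{equation}\label{conical}
|G(z+y,p)-G(z+ty+\tau,p)|\leq L(1+|p|)\,\frac{|y|+|ty+\tau|}{\rho(z)}.
\end{equation}
\end{defi}

We fix $m\geq1$ and make the following assumptions.
\begin{itemize}
\item[{[H0]}] The function $H$ is Borel and there is $L\ge1$ such that, for all $x,p,q$,
$$|H(x,p)-H(x,q)|\le L|p-q|,\qquad |H(x,0)|\le L,\qquad H(x,p)\geq |p|/L-L.$$
\item[{[H1]}] There are $r_0>0$ and finitely many arrangements of codimension at most $m$ such that, for every $x_0\in\R^N$,
$$H(x,p)=G(\Phi(x),p)\quad\hbox{for }x\in B_{r_0}(x_0).$$
Here $G$ is conical with constant $L$ for one of these arrangements, and $\Phi$ is a $C^{1,1}$ diffeomorphism of $\R^N$ with $|D\Phi|,|D\Phi^{-1}|,|D^2\Phi|\le L$. Both may depend on $x_0$.
\end{itemize}

Two examples should be kept in mind. In the first one, $\F$ is generated by finitely many hyperplanes, and $G$ coincides on each cell (of any dimension) with a Hamiltonian $H_i$ satisfying [H0] and $|H_i(x,p)-H_i(x',p)|\le L(1+|p|)|x-x'|$. If $|y|$ and $|ty+\tau|$ are less than $\rho(z)$, the two points in \eqref{conical} are in the same cell. Otherwise we use $|G|\le L(1+|p|)$. Hence $G$ is conical with constant $2L$. Since null sets play no role in \eqref{VV}, all finite polyhedral partitions are covered, and so are their curved versions. The second example is $G_0(x/|x|,p)-\ell(x)$, with $G_0$ and $\ell$ Lipschitz continuous and $\ell$ bounded; here $\F=\{\R^N,\{0\}\}$.

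The next two lemmas say that a conical Hamiltonian is, at a suitable scale, close to a homogeneous one.

\begin{lem}\label{tangent}
Let $G$ be $\F$-conical with constant $L$. For every $z$, the limit $G_z(y,p):=\lim_{t\downarrow0}G(z+ty,p)$ exists and satisfies, for $t>0$ and $\tau\in E_z$,
$$G_z(ty+\tau,p)=G_z(y,p),\qquad |G(z+y,p)-G_z(y,p)|\le L(1+|p|)\frac{|y|}{\rho(z)}.$$
Moreover $G_z$ is conical with constant $L$ for $\F_z:=\{F-z:\ z\in F\in\F\}$.
\end{lem}

\begin{proof}
The first assertions follow from \eqref{conical} and the Cauchy criterion. Let $\rho_z$ be the function $\rho$ of $\F_z$, and let $\zeta\in\R^N$. For small $s>0$, the elements of $\F$ containing $z+s\zeta$ are those containing $z$ and $z+\zeta$, and $\rho(z+s\zeta)\geq s\rho_z(\zeta)$. We apply \eqref{conical} to $z+s\zeta$, $sy$, $s\tau$, and let $s\to0$.
\end{proof}

Notice that $\F_z$ takes only finitely many values.

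\begin{lem}\label{scale}
There is $\lambda_0\in(0,1/4]$, depending on $\F$, such that, for all $x\in\R^N$, $0<r\le1$ and $0<\lambda\le\lambda_0$, one can find $z$ and $s\in[\lambda^{3N+2}r,\lambda r]$ with $|x-z|\le\lambda s$ and $s\le\lambda\rho(z)$.
\end{lem}

\begin{proof}
Disjoint affine subspaces are at positive distance. If $F\cap F'\ne\emptyset$, then $\dist(\cdot,F\cap F')\le C\dist(\cdot,F')$ on $F$. Set $t_j=\lambda^{3(N-j)+1}r$ and $z_0=x$. If $\rho(z_j)<t_j$, some $F'\in\F$ which does not contain $z_j$ is at distance less than $t_j$ from it. For $\lambda_0$ small, $F'$ meets $F_{z_j}$, and we pick $z_{j+1}\in F'\cap F_{z_j}$ with $|z_{j+1}-z_j|\le Ct_j$. Since $\dim F_{z_j}$ decreases at each step, we reach some $j\le N$ with $\rho(z_j)\geq t_j$. Then $|x-z_j|\le2C\lambda^3t_j\le\lambda^2t_j$, and we take $z=z_j$, $s=\lambda t_j$.
\end{proof}

In the whole paper, sub and supersolutions are locally Lipschitz continuous functions which satisfy the corresponding inequality \emph{in the sense of distributions}.

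\begin{theo}\label{lip}
Assume [H0]. For $0<\e\le1$, Equation \eqref{VV} has a unique bounded solution $\ue$, which belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$. It lies above every subsolution which is bounded from above, and below every supersolution which is bounded from below. Moreover, there is $C=C(N,L)$ such that, for all $x$,
\begin{equation}\label{apriori}
|\ue(x)|\le L,\qquad |D\ue(x)|\le C,\qquad \e^{-N}\int_{B_\e(x)}|\e D^2\ue|^{2N}\le C.
\end{equation}
\end{theo}

\begin{proof}
Existence is classical: one solves the Dirichlet problem in large balls by the Leray-Schauder theorem, with $\pm L$ as barriers, and passes to the limit with the $W^{2,q}$ estimates. The difference $w$ of a subsolution and a supersolution satisfies $w-\e\Delta w\le L|Dw|$. If it is bounded from above, the weak maximum principle \cite[Theorem 8.1]{GT} in large balls gives $w\le\mu(\sqrt{1+|x|^2}+N+L)$ for every $\mu>0$. This proves the comparison assertions.

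To prove \eqref{apriori}, set $U(y)=\ue(x+\e y)/\e$. This function is bounded and
$$-\Delta U+|DU|/L\le2L,\qquad |\Delta U|\le L|DU|+2L.$$
The function $4L^2|y|$ is a supersolution of the first inequality for $|y|>R:=2NL$. Hence $U(y)\le\sup_{B_R}U+4L^2|y|$. Therefore $W:=\sup_{B_R}U+16L^2R-U$ is nonnegative in $B_{4R}$, and $\inf_{B_R}W=16L^2R$. It solves a linear equation $-\Delta W+b\cdot DW=h$ with $|b|\le L$ and $|h|\le2L$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} bounds $W$ in $B_R$. We conclude by the interior $W^{2,2N}$ estimate \cite[Theorem 9.11]{GT} and the Sobolev embedding.
\end{proof}

\section{Properties of sub and supersolutions}\label{sec:prop}

In this section, $G$ is $\F$-conical with constant $L$, and $\Delta_a:={\rm tr}(aD^2\,\cdot)$, where $a$ is a constant symmetric matrix with eigenvalues in $[1/L,L]$. We consider
\begin{equation}\label{level}
-\e\Delta_aw+G(x,Dw)=\nu,
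\end{equation}
and we call $\e$ the \emph{viscosity} and $\nu\in\R$ the \emph{level}.

Two elementary operations are used repeatedly. Adding a smooth function $\phi$ to a sub or supersolution changes its level by at most $\sup(L|D\phi|+\e|\Delta_a\phi|)$. If $G=G_z$, the \emph{zoom} $w\mapsto w(\sigma\,\cdot)/\sigma$ preserves the level and the Lipschitz constant, and divides the viscosity by $\sigma$. We also need the following standard fact.

\begin{lem}\label{sup}
The supremum of an equi-Lipschitz family of subsolutions of \eqref{level}, if finite, is a subsolution. The same holds for infima of supersolutions.
\end{lem}

\begin{proof}
For two functions, this is Kato's inequality. In general, the supremum is a locally uniform limit of finite maxima $w_j$. Since $\Delta_aw_j\geq-C$, the measures $\Delta_aw_j$ are locally bounded, uniformly in $j$. Testing $\Delta_a(w_j-w_{j'})$ against $w_j-w_{j'}$ times a cut-off function, we see that $(Dw_j)$ converges in $L^2_{\rm loc}$, and we can pass to the limit.
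\end{proof}

\begin{defi}\label{pair}
Let $0<\delta\le1/2$, $K\geq1$ and $n\ge1$. We say that $(u,v)$ is a pair of order $n$, with gap $\delta$ and constant $K$, in an open set if $u=\frac1n\sum_{i=1}^nu_i$, where $u_1,\dots,u_n,v$ are $K$-Lipschitz continuous and satisfy there
$$-\e_i\Delta_au_i+G(x,Du_i)\le\nu,\qquad -\e_0\Delta_av+G(x,Dv)\geq\nu+\delta$$
for some level $\nu$ and some viscosities $\e_0,\dots,\e_n>0$.

Suppose that $G=G_z$ and write $x=(x',y)\in E_z\times E_z^\perp$. The pair is said to be reduced if
$$u_i=p_i\cdot x'+f_i(y),\qquad v=p_0\cdot x'+g(y),\qquad p_0=\frac1n\sum_{i=1}^n p_i.$$
We then denote it by $(f,g)$, where $f=\frac1n\sum f_i$, and we only specify the range of $y$.
\end{defi}

No relation between the viscosities is assumed. Orders $n>1$ will only be used for convex Hamiltonians. For a reduced pair, $u-v=f-g$. The next result produces a reduced pair near any approximate maximum point of $u-v$, at a cost which is polynomial in $\delta/n$.

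\begin{pro}\label{reduc}
There is $A_1=A_1(\F,L,K)$ with the following property. Let $r,\bar\e\in(0,1]$ and let $(u,v)$ be a pair in $B_r(x_0)$, as in Definition~\ref{pair}, whose viscosities are at most $\bar\e\, r(\delta/n)^{A_1}$. Assume that
\begin{equation}\label{flat}
\sup_{B_r(x_0)}(u-v)<(u-v)(x_0)+\frac{\delta r}{32L}.
\end{equation}
Then there are $z\in B_r(x_0)$, $\bar y\in E_z^\perp$ and a reduced pair $(f,g)$ for $G_z$ in $B_2(\bar y)$ such that $f-g$ attains its maximum at $\bar y$. This pair has order $n$, gap $\delta/2$, constant $K_1:=3K+3$, and viscosities at most $\bar\e$.
\end{pro}

\begin{proof}
The constants $C,C_1$ below depend only on $\F,L,K$. We set $\beta=(\delta/n)^{A_0}$, where $A_0=A_0(\F,L,K)$ is large. Since $\delta/n\le1/2$, this makes $n\beta/\delta$ as small as we wish. We take $A_1=(6N+10)A_0$.

\step1 We subtract $\frac{\delta}{8Lr}|x-x_0|^2$ from each $u_i$, which reduces the gap by at most $\delta/4+C\beta$. By \eqref{flat}, the new function $u-v$ attains its maximum at some $x_1\in B_{r/2}(x_0)$.

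Lemma~\ref{scale}, applied to $x_1$ with $\lambda=\beta^2$, gives $z$ and $s\geq\beta^{6N+4}r$, with $B_s(z)\subset B_r(x_0)$. We take $z$ as the origin and replace $G$ by $G_z$ in $B_s$. By Lemma~\ref{tangent}, this changes the levels by at most $C\beta^2$. After a zoom, we have a pair for $G_z$ in $B_1$, with constant $K+1$ and viscosities at most $\bar\e\beta^6$, such that
\begin{equation}\label{almost}
u-v\le(u-v)(0)+C\beta^2\quad\hbox{in }B_1.
\end{equation}
Finally we set $\tilde v=v+\beta|x|^2$, which costs $C\beta$ in the level.

\step2 For $x_0',\dots,x_n'\in E_z$ and $y\in E_z^\perp$, all of norm at most $1/2$, we maximize
$$\frac1n\sum_{i=1}^n\Big(u_i(x_i',y)-\frac{|x_i'-x_0'|^2}{2\beta^2}\Big)-\tilde v(x_0',y).$$
At a maximum point $(\bar x'_0,\dots,\bar x'_n,\bar y)$, we have $|\bar x_i'-\bar x_0'|\le2(K+1)\beta^2$. Comparing with the value at the origin and using \eqref{almost}, we get $|\bar x_0'|^2+|\bar y|^2\le C\beta$. In particular, all these points have norm less than $1/4$.

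Set $p_i=(\bar x_i'-\bar x_0')/\beta^2$ for $i\geq 1$, $p_0=\frac1n\sum p_i$ and, for $h\in E_z$ with $|h|\le1/4$,
\begin{align*}
U_i(h,y)&=u_i(\bar x_i'+h,y)-p_i\cdot h-2|h|^2/\beta^2,\\
V(h,y)&=\tilde v(\bar x_0'+h,y)-p_0\cdot h+2|h|^2/\beta^2.
\end{align*}
Since $|h_i-h_0|^2\le2|h_i|^2+2|h_0|^2$, the maximality gives
\begin{equation}\label{doubling}
\frac1n\sum_{i=1}^nU_i(h_i,y)-V(h_0,y)+\frac1{\beta^2}\Big(|h_0|^2+\frac1n\sum_{i=1}^n|h_i|^2\Big)\le\frac1n\sum_{i=1}^nU_i(0,\bar y)-V(0,\bar y).
\end{equation}
We define $f_i(y)=\max_hU_i(h,y)$ and $g(y)=\min_hV(h,y)$. By \eqref{doubling}, $f-g$ is maximal at $\bar y$. By \eqref{doubling} again and the Lipschitz continuity in $y$, the optimal points satisfy $|h_i|^2\le Cn\beta^2|y-\bar y|$ for $0\le i\le n$. Hence $|h_i|\le C_1\beta^3$ if $|y-\bar y|<\beta^5$.

\step3 In the set $\{|x'|<C_1\beta^3,\ |y-\bar y|<\beta^5\}$, we therefore have
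$$p_i\cdot x'+f_i(y)=\sup_{|\tau|\le2C_1\beta^3}\big\{p_i\cdot x'+U_i(x'+\tau,y)\big\}.$$
Each function on the right is a translate of $u_i$ along $E_z$, plus a polynomial whose gradient is at most $C\beta$ and whose Hessian is at most $C\beta^{-2}$. Since $G_z$ is invariant along $E_z$, Lemma~\ref{sup} shows that $p_i\cdot x'+f_i(y)$ is a subsolution, with a level increased by at most $C\beta$. By invariance, this holds for all $x'$. We argue in the same way for $p_0\cdot x'+g(y)$.

The total loss in the gap is $\delta/4+C\beta\le\delta/2$. A last zoom, with $\sigma=\beta^5/2$, gives the result.
\end{proof}

We now come to the lemma which is responsible for the exponent $1/m$. In the application, $U(s,\cdot)$ and $V(t,\cdot)$ are the traces on the unit sphere of zooms of $f$ and $g$.

\begin{lem}[Sliding lemma]\label{slide}
Let $\Sigma$ be the unit sphere of $\R^l$, $l\geq1$, and let $K\geq1$, $0<\eta\le1/2$. Let $U:[0,S]\times\Sigma\to[-K,K]$ and $V:[0,T]\times\Sigma\to[-K,K]$ be $K$-Lipschitz continuous in each variable, and set
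$$\Gamma(s,t):=\min_\Sigma\big(V(t,\cdot)-U(s,\cdot)\big).$$
Assume that $\Gamma(0,0)\geq-\eta$ and that
\begin{equation}\label{rule}
\Gamma(s,t)\geq-\eta\ \Longrightarrow\ \Gamma(s+h,t+h)\geq\eta\quad\hbox{for }1\le h\le\min(S-s,T-t).
\end{equation}
There is $C=C(K,l)$ such that $\Gamma(S,T)\geq\eta$ whenever $\min(S,T)\geq C\eta^{-l}|\log\eta|$.
\end{lem}

The important point is that no bound on $|S-T|$ is required.

\begin{proof}
Replacing $(U,V)$ by $(-V,-U)$ if necessary, we assume that $S\le T$. We suppose that $\Gamma(S,T)<\eta$ and we bound $S$.

\step1 For $1\le s\le S-1$, \eqref{rule} gives $\Gamma(s,s)\geq\eta$ and $\Gamma(s,s+T-S)<-\eta$. So there is a smallest $d(s)\in(0,T-S)$ such that $\Gamma(s,s+d(s))=0$. By \eqref{rule},
\begin{equation}\label{band}
\Gamma(s',s'+d)\geq\eta\quad\hbox{if }s+1\le s'\le S\hbox{ and }0\le d\le d(s).
\end{equation}
Consequently, $d(s')\geq d(s)+\eta/K$ if $s+1\le s'\le S-1$.

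Choose $\theta(s)\in\Sigma$ such that $U(s,\theta(s))=V(s+d(s),\theta(s))$, and consider the contact point $P(s)=\big(\theta(s),U(s,\theta(s))\big)$. We say that $s<s'$ are \emph{separated} if $\Gamma(s',s+d(s))\geq\eta$. In that case $U(s',\theta(s))\le U(s,\theta(s))-\eta$, whence $|P(s)-P(s')|\geq\eta/(2K)$. The contact points lie in the $l$-dimensional set $\Sigma\times[-K,K]$. So a family of pairwise separated times has at most $M:=\lceil C_0\eta^{-l}\rceil$ elements, where $C_0=C_0(K,l)\geq3K$.

\step2 Set $b_j=d(3j-1)$ and $h_j=b_{j+1}-b_j>0$, so that $b_j\le d(s)\le b_{j+1}$ for $s\in[3j,3j+1]$. In this interval, we mark the points of $3j+h_j\Z$. There are at least $\max(1,1/h_j)$ of them.

Let $i\geq M$ be an integer with $3(i+M+1)\le S$. By Step~1, $b_i\geq M\eta/K\geq3$. Set $q=\min(\lfloor b_i/3\rfloor,M+1)$. We claim that the marked points of the intervals with $i\le j<i+q$ are pairwise separated.

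Indeed, let $s<s'$ be two of them, with indices $j\le j'$, and let $d=d(s)-(s'-s)$. We have $d\geq b_i-3q\geq0$. If $j<j'$, then $d\le b_{j+1}\le b_{j'}$. If $j=j'$, then $d\le b_{j+1}-h_j=b_{j'}$. In both cases \eqref{band}, used with $3j'-1$ in place of $s$, gives $\Gamma(s',s'+d)\geq\eta$. This is the claim, since $s'+d=s+d(s)$.

\step3 The claim gives $q\le M$ and $\sum_{j=i}^{i+q-1}1/h_j\le M$. The first inequality implies that $q=\lfloor b_i/3\rfloor\geq b_i/6$ and $b_i\le6M$. The second one and the Cauchy-Schwarz inequality yield
$$b_{i+q}\geq b_i+\frac{q^2}M\geq b_i\Big(1+\frac q{6M}\Big)\geq b_i\,e^{q/(12M)}.$$
We iterate, starting from $i=M$. Every index $i$ which is reached and satisfies $3(i+M+1)\le S$ obeys
$$\frac{M\eta}K\,e^{(i-M)/(12M)}\le b_i\le6M.$$
Since the jumps are at most $M$, either $S<6M+3$, or the last such index is at least $S/3-2M-1$. In both cases $S\le CM\log(6K/\eta)$, which proves the lemma.
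\end{proof}

\section{The error estimates}\label{sec:err}

\begin{theo}\label{main}
Assume [H0] and [H1]. There are a bounded, Lipschitz continuous function $u$ and a constant $C$ such that, for all small $\e$,
$$\|\ue-u\|_\infty\le C\Big(\frac{\log|\log\e|}{|\log\e|}\Big)^{1/m}.$$
If moreover $H$ is convex in $p$, then $\|\ue-u\|_\infty\le C\e^\gamma$ for some $\gamma>0$. The constants, and the range of $\e$, depend only on $N$, $L$, $r_0$ and the arrangements in [H1].
\end{theo}

Both estimates come from a local result, which says that the difference of a pair increases at a definite rate away from any point. We treat two cases together, and set for $k\geq0$
$$\omega_k=\omega_k(\delta,n):=\begin{cases}\exp\big(-\delta^{-k}|\log\delta|\big)&\hbox{in the \emph{general case}, where $n=1$,}\\ \delta/n&\hbox{in the \emph{convex case}.}\end{cases}$$
In the convex case, $n$ is arbitrary and $G(x,\cdot)$ is assumed to be convex for all $x$ in the ball under consideration. In both cases, $\omega_{k+1}\le\omega_k\le\delta/n$.

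\begin{theo}\label{ascent}
Let $G$ and $a$ be as in Section~\ref{sec:prop}, and let $k\geq0$. There is $A=A(\F,L,K,k)$ with the following property. Let $r\le1$, and assume that $B_r(x_0)$ meets no element of $\F$ of codimension larger than $k$. Let $(u,v)$ be a pair in $B_r(x_0)$, of order $n$, with gap $\delta$, constant $K$ and viscosities at most $r\omega_k^A$. Then
$$\sup_{B_r(x_0)}(u-v)\geq(u-v)(x_0)+\frac{\delta r}{32L}.$$
\end{theo}

\begin{proof}
We argue by induction on $k$, for all $\F,L,K$ at once. Suppose that the conclusion fails. Proposition~\ref{reduc} gives $z$, $\bar y$ and a reduced pair $(f,g)$ for $G_z$, whose viscosities are at most $\bar\e:=\omega_k^{A-A_1}$. The variable $y$ has dimension $l\le k$. In the convex case, $G_z$ is convex in $p$ everywhere.

If $l=0$, then $G_z$ depends only on $p$, with $G_z(p_i)\le\nu$ for $i\ge1$ and $G_z(p_0)\geq\nu+\delta/2$. This is impossible if $n=1$ or if $G_z$ is convex. In particular, the theorem holds for $k=0$. From now on, $1\le l\le k$.

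\step1 \emph{The induction hypothesis.} We set
$$\kappa=\frac\delta{64L},\quad \eta=\frac\kappa{50},\quad r_2=\frac\eta{4K_1},\quad r_1=\frac{\kappa r_2}{24K_1},\quad q=\Big\lceil\frac{48K_1}\kappa\Big\rceil.$$
All the reduced pairs below are pairs for $G_z$ with gap $\delta/2$, constant $K_1$ and the same level $\nu$.

The elements of $\F_z$ other than $E_z$ have codimension at most $k-1$. By Lemma~\ref{tangent}, the induction hypothesis applies to $G_z$ in balls which do not meet $E_z$. Now $r_1\geq c\delta^2$ and $q\le C/\delta$, and there are finitely many $\F_z$. So there is $A_2=A_2(\F,L,K,k)$ such that the following holds with $\e_*:=\omega_{k-1}(\delta,n)^{A_2}$. If $|y_0|\geq r_1$ and if $(\tilde f,\tilde g)$ is a reduced pair in $B_{r_1}(y_0)$, with viscosities at most $\e_*$ and of order $n$ (or $nq$ in the convex case), then
\begin{equation}\label{asc}
\sup_{B_{r_1}(y_0)}(\tilde f-\tilde g)\geq(\tilde f-\tilde g)(y_0)+\kappa r_1.
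\end{equation}

We take $A$ so large that $\bar\e\le r_2^2\e_*$. Since $f-g$ is maximal at $\bar y$, \eqref{asc} forces $|\bar y|<r_1$. Subtracting constants, we may assume that $g$ and the $f_i$ vanish at $0$. Then
\begin{equation}\label{start}
f\le g+2K_1r_1\le g+\eta\quad\hbox{in }\overline B_1.
\end{equation}
Let us call \emph{admissible} a reduced pair of order $n$ in $B_1$, with viscosities at most $\e_*$, all of whose components vanish at $0$. Thus $(f,g)$ is admissible.

\step2 \emph{Separation.} We claim that, if $(\tilde f,\tilde g)$ is admissible and $\tilde f\le\tilde g+\eta$ on $\partial B_1$, then
\begin{itemize}
\item[(i)] $\tilde f\le\tilde g-\eta|y|$ for $r_2\le|y|\le1/4$;
\item[(ii)] in the convex case, $f^*<\tilde g$ on $\partial B_{r_2}$ for \emph{every} $f^*$ such that $(f^*,\tilde g)$ is admissible.
\end{itemize}
For (i), we set $w=\tilde f$. For (ii), we set $w=\tilde f+b(f^*-\tilde f)$, where $b(0)=0$ and $b'(t)=\min\big(1,(3/2-t/\eta)_+\big)$. We have $b\le\eta$, and $b(t)=t$ for $t\le\eta/2$, so that $w=f^*$ in $\overline B_{r_2}$. In both cases, $w$ is $K_1$-Lipschitz continuous, $w(0)=0$, and $w\le\tilde g+2\eta$ on $\partial B_1$.

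Let $y_0$ be a maximum point in $\overline B_1$ of
$$\Xi(y):=w(y)-\tilde g(y)+\frac\kappa4\min\Big(|y|,\frac12-|y|\Big).$$
For $|y|>1-r_1$, we have $\Xi(y)\le3\eta-\kappa/16<0=\Xi(0)$. Hence $|y_0|\le1-r_1$.

Suppose that $|y_0|\geq r_1$. For (i), this contradicts \eqref{asc}, because the last term of $\Xi$ is $(\kappa/4)$-Lipschitz continuous. For (ii), choose $\mu\in[0,1]\cap q^{-1}\Z$ within $1/q$ of $b'\big((f^*-\tilde f)(y_0)\big)$, and set $f_\mu=(1-\mu)\tilde f+\mu f^*$. Then $(f_\mu,\tilde g)$ is a reduced pair of order $nq$, and in $B_{r_1}(y_0)$
$$|D(w-f_\mu)|\le2K_1\Big(\frac{2K_1r_1}\eta+\frac1q\Big)\le\frac\kappa{12}.$$
Again \eqref{asc} contradicts the maximality of $y_0$.

Therefore $|y_0|<r_1$ and $\Xi\le3K_1r_1=\kappa r_2/8$. For $r_2\le|y|\le1/4$, this gives $w-\tilde g\le-\kappa|y|/8$, and the claim follows.

\step3 \emph{Matching the viscosities in the general case.} Set $f^s=4^sf(4^{-s}\cdot)$ and $g^t=4^tg(4^{-t}\cdot)$. Their viscosities are $4^s\e_1$ and $4^t\e_0$. We define $S,T$ by $4^S\e_1=4^T\e_0=\e_*$, so that $(f^s,g^t)$ is admissible for $0\le s\le S$ and $0\le t\le T$.

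We apply Lemma~\ref{slide}, with $3K_1$ in place of $K$, to $U(s,\theta)=f^s(\theta)$ and $V(t,\theta)=g^t(\theta)$. We have $\Gamma(0,0)\geq-\eta$ by \eqref{start}. Property (i) gives \eqref{rule} for $1\le h\le2$, hence for all $h\geq1$ by iteration. Moreover,
$$\min(S,T)\log4\geq\log(\e_*/\bar\e)\geq(A-A_1-A_2)\,\delta^{-k}|\log\delta|.$$
Since $l\le k$ and $\eta$ is a fixed multiple of $\delta$, the lemma applies if $A$ is large enough. Thus $f^S<g^T$ on $\partial B_1$, and these two functions have the same viscosity.

\step4 \emph{Matching the viscosities in the convex case.} Let $Z$ be the zoom with $\sigma=r_2$, and let $J\geq1$ be the largest integer such that $\e^\sharp:=\e_0r_2^{-J}\le\e_*$. Then $\e_i\le r_2^2\e_*<r_2\e^\sharp$ for all $i$. We can therefore zoom each $f_i$, with its own factor $\sigma_i\le1$, so that its viscosity becomes $r_2\e^\sharp$. Let $f^*$ be the average of these zooms. The vectors $p_i$ are not affected by zooms.

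By \eqref{start} and (ii), $Zf^*<Zg$ on $\partial B_1$. If $Zf^*<Z^jg$ on $\partial B_1$ for some $j<J$, then (ii), applied to $(\tilde f,\tilde g)=(Zf^*,Z^jg)$ and to the same $f^*$, gives $Zf^*<Z^{j+1}g$ on $\partial B_1$. Hence $Zf^*<Z^Jg$ on $\partial B_1$, and all the viscosities of this pair are equal to $\e^\sharp$.

\step5 \emph{Conclusion.} In both cases, we have an admissible pair $(\tilde f,\tilde g)$ with a single viscosity $\e$, such that $\tilde f<\tilde g$ on $\partial B_1$. The function $p_0\cdot x'+\tilde f$ is a subsolution at level $\nu$, either because $n=1$ or by convexity. Therefore $-\e\Delta_a(\tilde f-\tilde g)\le L|D(\tilde f-\tilde g)|$, which is a uniformly elliptic inequality in the variable $y$. The weak maximum principle gives $\tilde f(0)<\tilde g(0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that there is $A'$ such that, for $0<\delta\le1/2$,
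\begin{equation}\label{cauchy}
\e,\e'\le\bar\e:=\omega_m(\delta,1)^{A'}\quad\Longrightarrow\quad\ue-u_{\e'}\le3\delta\ \hbox{ in }\R^N.
\end{equation}
If this fails, we pick $x_0$ at which $\ue-u_{\e'}$ is larger than $3\delta$ and within $\bar\e$ of its supremum. Let $\Phi,G$ be given by [H1], and set
$$\xi_0=\Phi(x_0),\qquad Q=D\Phi(x_0),\qquad a=QQ^T,\qquad\hat G(\xi,p)=G(\xi,Q^Tp).$$
Then $\hat G$ and $a$ are as in Section~\ref{sec:prop}, with $L^2$ in place of $L$. Let $r=c\delta$, where $c$ is small. For $A'$ large, we have $\bar\e\le r$.

By \eqref{apriori}, $\tilde u=\ue\circ\Phi^{-1}$ satisfies in $B_r(\xi_0)$
$$-\e\Delta_a\tilde u+\hat G(\xi,D\tilde u)=-\ue(x_0)+h,\qquad|h|\le Cr(1+\e|D^2\tilde u|).$$
We extend $h$ by $0$. By \eqref{apriori} again, the $L^{2N}$ norm of $h(\e\,\cdot)$ on any unit ball is at most $Cr$. The fundamental solution of $1-\Delta_a$ and its gradient are locally in $L^{2N/(2N-1)}$ and decay exponentially. Hence the bounded solution of $w/\e-\e\Delta_aw=h$ in $\R^N$ satisfies $|w|/\e+|Dw|\le Cr$. Thus $\hat u:=\tilde u-w$ satisfies
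$$\big|-\e\Delta_a\hat u+\hat G(\xi,D\hat u)+\ue(x_0)\big|\le Cr\quad\hbox{in }B_r(\xi_0).$$
We build $\hat v$ from $u_{\e'}$ in the same way. If $c$ is small, $(\hat u,\hat v)$ is a pair of order $1$ with gap $\delta$. For $A'$ large, Theorem~\ref{ascent} applies with $k=m$ and gives
$$\frac{c\,\delta^2}{32L^2}\le\sup_{B_r(\xi_0)}(\hat u-\hat v)-(\hat u-\hat v)(\xi_0)\le C\bar\e.$$
This is false for $A'$ large, and \eqref{cauchy} is proved.

Since $\e$ and $\e'$ can be exchanged, $(\ue)$ converges uniformly to some $u$, and $\|\ue-u\|_\infty\le3\delta$ whenever $\e\le\omega_m(\delta,1)^{A'}$. In the convex case, we take $\delta=\e^{1/A'}$. In the general case, we take $\delta=(A'\log|\log\e|/|\log\e|)^{1/m}$.
\end{proof}

\begin{rem}
For the two-domains problem of \cite{BBC}, with discount factor $1$ and Lipschitz continuous costs, Theorem~\ref{main} and \cite{BBCI} give $\|\ue-\mathbf U^+\|_\infty\le C\e^\gamma$.
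\end{rem}

\section{Examples of slow convergence}\label{sec:ex}

In this section, $\Sigma$ is the unit sphere of $\R^N$ and $x=r\theta$, with $\theta\in\Sigma$. The Hamiltonians satisfy [H0], [H1] and have the form
\begin{equation}\label{form}
H(x,p)=G_0(\theta,p)-\ell(x),\qquad G_0\geq0,
\end{equation}
where $\ell$ is bounded and Lipschitz continuous, and $-C_1r\le\ell\le-c_1r$ in $B_1$ for some $c_1,C_1>0$.

\subsection{Two barriers}

The first part of the next lemma bounds the limit from below. The second part bounds $\ue$ from above.

\begin{lem}\label{barriers}
Let $H$ be as in \eqref{form}.

\noindent(i) Assume that, for every small $\mu>0$, there is a continuous path $(\Psi_\tau)_{0\le\tau\le1}$ in $C^1(\Sigma)$ such that the functions $\psi_\tau=r\Psi_\tau(\theta)$ satisfy
$$\psi_0\hbox{ is linear},\qquad\psi_1\le\ell+\mu\ \hbox{ in }\R^N,\qquad G_0(\theta,D\psi_\tau)\le\mu.$$
Then $u(0)\geq0$.

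\noindent(ii) There is $c>0$ such that the following holds for small $\e$. Let $0<R<c$, and let $\bar v$ be Lipschitz continuous, with
$$\ell\le\bar v\le-c_1r,\qquad-\e\Delta\bar v+G_0(\theta,D\bar v)\geq\e/R\qquad\hbox{in }\{R<r<1\}$$
and $\bar v\geq\ell+\e/R+\e^{1/3}$ on $\partial B_1$. Then $\ue(0)\le-c\,\e/R$.
\end{lem}

\begin{proof}
(i) Let $\tilde\Psi$ be smooth in $(\tau,\theta)$, with $\|\tilde\Psi_\tau-\Psi_\tau\|_{C^1}\le\iota$ for a small $\iota$. Replacing $\Psi_\tau$ by $\tilde\Psi_\tau-\tilde\Psi_0+\Psi_0-2\iota\tau$ and doubling $\mu$, we may assume that the path is smooth.

Set $w=r\Psi_{\chi(\log r)}(\theta)$, where $\chi:\R\to[0,1]$ is smooth, vanishes near $-\infty$ and equals $1$ on $[\log\varrho,+\infty)$. If $\varrho$ and $\|\chi'\|_\infty$ are small, then $w\le\ell+2\mu$ and $G_0(\theta,Dw)\le2\mu$. Since $w$ is linear near $0$, we have $|\Delta w|\le C_\mu$. So $w-4\mu-C_\mu\e$ is a subsolution of \eqref{VV}, bounded from above, and $\ue(0)\geq-4\mu-C_\mu\e$. We let $\e\to0$, then $\mu\to0$.

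(ii) Set $\Lambda=(2C_1+2)/c_1$, $c=\Lambda^{-2}$ and $P(x)=-c|x|^2/R$. We have $P<\bar v+2C_1R$ for $r=R$, and the opposite strict inequality for $r=\Lambda R$. Let $v$ be equal to $P$ for $r\le R$, to $\bar v+2C_1R$ for $r\geq\Lambda R$, and to the minimum of these two functions in between.

Since $G_0\geq0$ and $-\e\Delta P\geq c\e/R$, Lemma~\ref{sup} gives $-\e\Delta v+G_0(\theta,Dv)\geq c\e/R$ in $B_1$. Also $v\geq\ell$, because $P\geq-c_1r$ for $r\le\Lambda R$. Hence $v-c\e/R$ is a supersolution of \eqref{VV} in $B_1$.

Since $G_0\geq0$, the mollification of $\ell$ at scale $\sqrt\e$, increased by $C\sqrt\e$, is a supersolution in $\R^N$. Thus $\ue\le\ell+C\sqrt\e\le v-c\e/R$ on $\partial B_1$. We conclude by the maximum principle.
\end{proof}

\subsection{A corner in the plane}

\begin{theo}\label{exA}
There are a partition of $\R^2$ into finitely many sectors $\Omega_i$ with vertex $0$, compact sets $Y_i\subset\R^2$ and a bounded, Lipschitz continuous function $\ell$ such that, if
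$$H(x,p)=\dist(p,Y_i)-\ell(x)\quad\hbox{for }x\in\Omega_i,$$
then $u(0)-\ue(0)\geq c|\log\e|^{-2}$ for some $c>0$ and all small $\e$.
\end{theo}

\begin{proof}
We identify $\theta$ with its angle $\varphi\in(-\pi,\pi]$. Choose $F_0\in C^{1,1}(\Sigma)$ such that
$$F_0=1-\varphi|\varphi|/4\ \hbox{ for }|\varphi|\le1/2,\qquad F_0<2\cos\varphi\ \hbox{ on }\Sigma.$$
Let $\zeta:\Sigma\to[0,1]$ be smooth, supported in $\{|\varphi|<1/2\}$ and equal to $1$ for $|\varphi|\le1/4$.

\step1 \emph{A path which is tangent to $F_0$ only once.} For $|\beta|\le\beta_0$, with $\beta_0$ small, set
$$\Psi^\beta=\zeta\cos(\varphi-\beta)+(1-\zeta)(F_0-1).$$
The function $\Psi^\beta-F_0$ is negative for $|\varphi|\geq1/4$ and strictly concave for $|\varphi|\le1/4$. If $\beta<0$, it is negative everywhere. If $\beta=0$, it vanishes only at $\varphi=0$. If $\beta>0$, it is positive at $\varphi=\beta$, so it has exactly two zeros, both simple.

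For $M$ large, $M\cos\varphi-F_0$ also has exactly two zeros, both simple. Any two such functions are joined by a path of such functions in $C^1(\Sigma)$: one matches their positivity sets by an isotopy of the circle, and then takes convex combinations.

We obtain a continuous path $(\Psi_\tau)$ from $\Psi_0=M\cos\varphi$ to $\Psi_1=\Psi^{-\beta_0}<F_0$, such that $\Psi_\tau-F_0$ and its derivative vanish together only at one point $(\tau,\varphi)=(\tau_*,0)$. Near this point, $|D\psi_\tau|=1$, where $\psi_\tau=r\Psi_\tau$.

\step2 \emph{The Hamiltonian.} Set $v_0=rF_0(\varphi)$ and
$$Z=\{(\theta,D\psi_\tau(\theta)):\ \theta\in\Sigma,\ 0\le\tau\le1\},\qquad Z'=\{(\theta,Dv_0(\theta)):\ \theta\in\Sigma\}.$$
By Step~1 and compactness, there is $\mu_0\in(0,1/16]$ such that every $(\theta,p)\in Z$ within $3\mu_0$ of $Z'$ satisfies $|p|=1$ and $|\varphi|\le1/8$.

We cut $\Sigma$ into arcs $J_i$ of length at most $\mu_0$, which define the sectors $\Omega_i$. We set
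$$Z_i=\{p:\ (\theta,p)\in Z\hbox{ for some }\theta\in\overline{J_i}\},\qquad Y_i=Z_i-2e_1,$$
and $\ell=\max(\psi_1-2x_1,-C_1)$, where $C_1=\max_\Sigma|\psi_1-2x_1|$. For some $c_1>0$,
\begin{equation}\label{between}
\ell+2c_1r\le v_0-2x_1\le-2c_1r\quad\hbox{in }\overline B_1.
\end{equation}
Lemma~\ref{barriers}~(i), applied to the functions $\psi_\tau-2x_1$, gives $u(0)\geq0$.

\step3 \emph{A spiral supersolution.} Let $\alpha\le1/16$ be a small constant and $\kappa=\alpha/|\log\e|$. For $\e\le r\le1$, we set
$$F_\kappa=F_0+\kappa^2/4-\kappa\,\zeta\,\varphi_+,\qquad v_\kappa=rF_\kappa(\phi),\qquad\phi=\varphi+\kappa\log r.$$
In the polar frame, $Dv_\kappa=(F_\kappa+\kappa F_\kappa',F_\kappa')(\phi)$. Since $|\phi-\varphi|\le\alpha$, we have $|Dv_\kappa-Dv_0|\le\mu_0$ and $|v_\kappa-v_0|\le c_1r$ if $\alpha$ and $\e$ are small. Since $F_\kappa''\le C$ in the sense of distributions, we also have $\Delta v_\kappa\le C/r$.

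The gradient of $v_\kappa$ jumps over the unit circle along the spiral $\{\phi=0\}$. Indeed, if $-1/4\le\phi<0$, then
$$|Dv_\kappa|^2=\Big(1+\frac{(\phi+\kappa)^2}4\Big)^2+\frac{\phi^2}4\geq1+\frac{\kappa^2}6.$$
If $0<\phi\le1/4$, set $Q=\frac14\phi^2+\frac32\kappa\phi+\frac34\kappa^2\le\frac12$. Then
$$|Dv_\kappa|^2=(1-Q)^2+\Big(\kappa+\frac\phi2\Big)^2\le1-\frac32Q+\Big(\kappa+\frac\phi2\Big)^2\le1-\frac{\kappa^2}8.$$

Let $x\in\Omega_i$ be off the spiral, and let $p\in Z_i$ be such that $|p-Dv_\kappa(x)|\le\mu_0$. The corresponding point of $Z$ is within $3\mu_0$ of $Z'$. Hence $|p|=1$ and $|\phi|\le1/4$ at $x$, so that $|p-Dv_\kappa(x)|\geq\kappa^2/24$. This shows that $\dist(Dv_\kappa,Z_i)\geq\kappa^2/24$ a.e. in $\Omega_i\cap\{\e<r<1\}$.

Consequently, $\bar v=v_\kappa-2x_1$ satisfies
$$-\e\Delta\bar v+G_0(\theta,D\bar v)\geq\frac{\kappa^2}{24}-\frac{C\e}r\geq\frac\e R\quad\hbox{for }R<r<1,$$
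where $R=C_2\e/\kappa^2$ and $C_2$ is a large constant. By \eqref{between}, Lemma~\ref{barriers}~(ii) applies and gives $\ue(0)\le-c\kappa^2/C_2$.
\end{proof}

\subsection{Optimality of the exponent}

In the previous example, the crease travels a bounded angular distance. To reach the exponent $1/m$, we force it to follow a curve which nearly fills an open subset of $\Sigma\times\R$, the space of the contact points in Lemma~\ref{slide}.

\begin{theo}\label{exB}
Let $N=m\geq2$. There is a Hamiltonian of the form \eqref{form}, with $G_0$ Lipschitz continuous, which satisfies [H0] and [H1] and is such that, for some $c>0$ and all small $\e$,
$$u(0)-\ue(0)\geq c\,\big(|\log\e|\,(\log|\log\e|)^2\big)^{-1/m}.$$
\end{theo}

Examples in dimension $N>m$ follow by adding variables $x'$ and a term $|p'|$.

\begin{proof}
We take $\ell=-2\min(r,1)$, $c_1=1$ and $C_1=2$.

\step1 \emph{Long curves on the sphere.} For $\delta=\delta_j:=2^{-j}$ with $j$ large, there are a number $P=P_j\geq c\delta^{1-m}$, a smooth $P$-periodic curve $\vartheta=\vartheta_j:\R\to\Sigma$, a smooth function $\zeta:\Sigma\to[0,1]$, and a smooth map $\sigma$ from a neighborhood of the support of $\zeta$ to $\R/P\Z$, such that
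$$\zeta=1\hbox{ within $c\delta$ of the curve},\qquad\sigma(\vartheta(s))=s,\qquad|\nabla^k\zeta|+|\nabla^k\sigma|\le C\delta^{-k}\quad(k=1,2).$$
Here $c$ and $C$ depend only on $m$.

If $m=2$, we take $\vartheta(s)=(\cos\delta s,\sin\delta s)$ and $\zeta=1$. If $m\geq3$, we take a Hamiltonian cycle of the grid $\{1,\dots,2^j\}^{m-1}$ and round all its corners in the same way. This gives a closed curve of length $P\geq c\delta^{1-m}$, parametrized by arclength, with a tubular neighborhood of fixed width. There, $\sigma$ is the parameter of the nearest point and $\zeta$ is a cut-off function. We then contract by the factor $\delta$ and carry the picture to $\Sigma$ by a fixed chart.

\step2 \emph{The Hamiltonian.} The intervals $I_j=[-2+\frac1{2j+1},-2+\frac1{2j}]$ are disjoint. Since $\Sigma$ is connected, there is a continuous map $\Theta:(-2,+\infty)\to\Sigma$ such that $\Theta(h)=\vartheta_j(P_jh/\delta_j)$ for $h\in I_j$ and all large $j$. Let $\mathcal C=\{(\Theta(h),h):h>-2\}$. We define
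$$G_0(\theta,p)=\min\Big\{\dist\big((\theta,p\cdot\theta),\mathcal C\big),\,(M_0-|p|)_+\Big\}+(|p|-M_1)_+,$$
where $M_0<M_1$ are chosen below. This function is Lipschitz continuous and coercive, so [H0] and [H1] hold.

\step3 \emph{A supersolution for each $j$.} We fix a large $j$ and set
$$h(s)=\frac{\delta s}P,\qquad B(s)=\frac12-\frac sP+\Big\lfloor\frac sP\Big\rfloor,\qquad\tilde B(s)=\int_0^{+\infty}e^{-t}B(s+t)\,dt.$$
The function $\tilde B$ is $P$-periodic, with $|\tilde B|\le1/2$ and $\tilde B'=\tilde B-B$. Since the jumps of $B$ are positive, $\tilde B''\le2$.

Let $[s_j,s_j+S_j]$ be the interval which $h$ maps onto the middle third of $I_j$. Then
\begin{equation}\label{Sj}
S_j\geq c_2\,j^{-2}2^{mj}
\end{equation}
for some $c_2>0$. For $e^{-S_j}\le r\le1$, we set $s=s_j-\log r$ and
$$v_j(x)=r\Big(h(s+1)+\delta\,\zeta(\theta)\,\tilde B\big(s-\sigma(\theta)\big)\Big).$$
By Step~1 and the bounds on $\tilde B$, we have
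\begin{equation}\label{vj}
|Dv_j|\le C,\qquad\Delta v_j\le\frac C{\delta r},\qquad\partial_rv_j=h(s)+\delta\zeta B(s-\sigma),
\end{equation}
with $C$ independent of $j$. We choose $M_0=C+1$. For $j$ large, both $v_j/r$ and $\partial_rv_j$ belong to $I_j$, at distance at least $\delta$ from its endpoints.

We claim that, for a small constant $c_3>0$,
\begin{equation}\label{margin}
G_0(\theta,Dv_j)\geq c_3\delta_j\quad\hbox{a.e.}
\end{equation}
Indeed, suppose that $(\theta,\partial_rv_j)$ is within $c_3\delta$ of a point of $\mathcal C$. The height of this point is in $I_j$, so it has the form $(\vartheta(s'),h(s'))$. Then $\zeta(\theta)=1$, and $\sigma(\theta)$ has a representative $\sigma'$ with $|\sigma'-s'|\le1/4$. By \eqref{vj}, $\partial_rv_j\in h(\sigma')+\delta(\Z+\frac12)$. Hence $|\partial_rv_j-h(s')|\geq\delta/4$, a contradiction.

\step4 \emph{The limit satisfies $u(0)\geq0$.} Let $M\geq2$, and let $\mu,\iota>0$ be small. We consider the path formed by the functions
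$$\Psi(\theta)=h-M\sqrt{|\theta-\Theta(h)|^2+\iota^2},\qquad-2+\mu\le h\le M,$$
followed by the segment joining the last of them to the linear function $M\,\Theta(M)\cdot\theta$. For $h=-2+\mu$, we have $r\Psi\le\ell+\mu$. We call $\Theta(h)$ the pole; along the segment, the pole is $\Theta(M)$.

When $\iota=0$, these functions have the form $Mf(\phi)$, where $\phi\in[0,\pi]$ is the angle to the pole and
$$f=b-2\sin\tfrac\phi2\quad(|b|\le1)\qquad\hbox{or}\qquad f=(1-t)\big(1-2\sin\tfrac\phi2\big)+t\cos\phi\quad(0\le t\le1).$$
In this compact family, $f$ and $f'$ never vanish together. Hence $c_0\le(f^2+f'^2)^{1/2}\le4$ for an absolute constant $c_0>0$. We fix $M=\max(2,(M_0+1)/c_0)$ and $M_1=5M$.

For $\iota$ small, $\psi=r\Psi$ satisfies $|D\psi|\le M_1$ everywhere. If $\theta$ is at distance at least $\sqrt\iota$ from the pole, then $|D\psi|\geq M_0$, so $G_0(\theta,D\psi)=0$. Otherwise, $(\theta,D\psi\cdot\theta)=(\theta,\Psi(\theta))$ is within $C\sqrt\iota$ of $\mathcal C$. Thus $G_0(\theta,D\psi)\le\mu$ along the whole path. Lemma~\ref{barriers}~(i), applied to the reversed path, gives $u(0)\geq0$.

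\step5 \emph{Conclusion.} Given a small $\e$, let $j=2i$ be the smallest even integer such that $c_2j^{-2}2^{mj}\geq|\log\e|$. Then $e^{-S_j}\le\e$, and $\delta=\delta_j$ is comparable to $\big(|\log\e|(\log|\log\e|)^2\big)^{-1/m}$. With $C_2$ a large constant, we set
$$R=C_2\e/\delta,\qquad R'=R/\delta,\qquad R''=R'/\delta.$$
By \eqref{vj} and \eqref{margin}, $v_j$ satisfies
\begin{equation}\label{super}
-\e\Delta v+G_0(\theta,Dv)\geq\e/R
\end{equation}
for $R'<r<1$. To reach the radius $R$, we use the coarser function $\tilde v=R''v_i(\cdot/R'')$. It is defined for $R\le r\le R''$, since $2|\log\delta|\le S_i$ by \eqref{Sj}. It satisfies \eqref{super} there, because $\delta_i=\sqrt\delta$.

For $R'\le r\le R''$, we have $\tilde v/r\in I_i$ and $v_j/r\in I_j$, so that $r/(8i)\le\tilde v-v_j\le r$. Hence $\tilde v<v_j+2R'$ for $r=R'$, and the opposite strict inequality holds for $r=R''$. Let $\bar v$ be equal to $\tilde v$ for $R\le r\le R'$, to $v_j+2R'$ for $R''\le r\le1$, and to the minimum of these two functions in between.

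By Lemma~\ref{sup}, $\bar v$ satisfies \eqref{super} for $R<r<1$. Moreover $-2r\le\bar v\le-r$, and on $\partial B_1$ we have $\bar v-\ell\geq1/(2j+1)\geq\e/R+\e^{1/3}$. Lemma~\ref{barriers}~(ii) gives $\ue(0)\le-c\delta/C_2$, which completes the proof.
\end{proof}

\subsection{Open questions}

The bounds \eqref{intro-up} and \eqref{intro-low} determine the exponent under [H0] and [H1] when $m\geq2$, but they differ by a power of $\log|\log\e|$. We do not claim that \eqref{intro-up} is optimal when $m=1$.

The Hamiltonian of Theorem~\ref{exB} depends continuously on $x/|x|$. For the smaller class of Hamiltonians which are Lipschitz continuous on each piece of a polygonal partition of the plane, Theorems~\ref{main} and~\ref{exA} show that the worst error is still logarithmic, with an exponent between $1/2$ and $2$. We do not know its value. Finally, the exponent $\gamma$ which our proof gives in the convex case is small, and the optimal one remains to be found.

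\end{document}
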